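\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[page]{appendix}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newcommand{\ehat}{\hat{\mathbf{e}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\interior}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bfseries Efficient Climate Disclosure Policies:\\ A Short Proof by Single Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why can a regulator of climate disclosure confine herself to threshold policies? \citet{Li} shows that they attain the whole emission-profit frontier when the firm's type has a log-concave density. This paper gives a short, elementary proof. Any policy is compared with a threshold policy that yields the same expected profit. The two profit schedules cross at most once, and one integration by parts shows that the threshold policy has weakly lower expected emission. The argument needs no Lagrange multipliers, welfare weights, or first-order conditions.
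\end{abstract}

\noindent{\bfseries Keywords:} Carbon disclosure, Delegation, Single crossing, Log-concavity.

\noindent{\bfseries JEL classification:} D82; M48; Q58.

\section{Introduction}

A firm is rewarded for cutting emissions only if investors can tell that it has done so. A disclosure policy therefore determines which emission levels are worth choosing, and with them both the firm's profit and the harm it causes. The main theorem of \citet{Li} says that, for log-concave type densities, every efficient combination of expected profit and expected emission is delivered by a threshold policy, which reveals emissions up to some level and pools the rest. An example shows why.

Suppose that emissions lie in \([0,22]\), that the firm's type \(\theta\) is uniform on \([12,20]\), and that a firm known to emit \(e\) earns \(\theta e-e^2/2\). Among the levels it can credibly convey, the firm picks the one nearest to \(\theta\). If reported emissions are rounded up to an even integer, it picks the nearest even integer. Expected emission is then \(16\), and expected profit is \(1/6\) below its level under full disclosure.

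Now let the regulator reveal emissions up to \(18\) and pool all higher ones. Type \(\theta\) emits \(\min\{\theta,18\}\). Expected profit is again \(1/6\) below its level under full disclosure, but expected emission falls to \(15.75\).

The direction of this change can be read off from who gains. Low types weakly prefer the threshold, and high types weakly prefer rounding. The profit schedule, viewed as a function of the type, is thus flatter on average under the threshold. By the envelope formula, the slope of that schedule is the firm's emission.

This paper turns the example into a proof. Given an arbitrary policy, I choose a threshold that matches its expected profit. A revealed-preference argument shows that the types who gain from the switch lie below those who lose. Log-concavity then ensures that the average slope weakly falls when types are weighted by their density. Uniqueness of the threshold follows separately, from the fact that a higher threshold gives the firm more options.

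The only earlier proof of the theorem that I know of is Li's, which rests on six lemmas. It fixes a weighted sum of profit and emission, and verifies that the best threshold is globally optimal by constructing multipliers in the manner of \citet{AB13,AB22}. It then shows that every relevant threshold is optimal for some weight, through a case analysis of second derivatives and an approximation of the density. None of these steps is used here.

The closest work in method is \citet{KMZL}. They express a sender's payoff as a weighted integral of a receiver's interim utility, and show that revealing low states and pooling high ones is optimal when the receiver's type is log-concave; see also \citet{KMZ}. \citet{KZ} carry results of this kind from persuasion to delegation with an outside option. \citet{Zap} and \citet{Xiao} obtain threshold rules for quality certification, and \citet{Kleiner} and \citet{AU} study delegation through indirect utilities. My use of profit schedules and integration by parts is taken from this literature.

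These optimality results concern a fixed objective. Even after translation into the present model, they leave two steps before the frontier is characterized. Each efficient outcome must be shown to maximize some weighted sum, although deterministic policies need not generate a convex set of outcomes. Thresholds must also be shown to attain every efficient maximizer, rather than just one. Holding expected profit fixed avoids the translation and both steps.

The device of matching an expectation and then exploiting a single crossing is classical. It appears in the cut criterion of \citet{KN} and in the work of \citet{Ohlin} on reinsurance. \citet{Innes} combines it with a monotone likelihood ratio to prove the optimality of debt. My contribution is to observe that this device, applied to profit schedules, yields the entire frontier at once.

\section{Model}

The model is that of \citet{Li}. A firm chooses an emission level \(e\in E\coloneqq[0,\bar e]\). Its private type \(\theta\) has a continuous density \(f\) with support \(\Theta\coloneqq[\underline\theta,\bar\theta]\). Its profit \(\tilde\pi(\theta,e,\tilde e)\) is strictly increasing in \(e\) and strictly decreasing in the level \(\tilde e\) perceived by the market. Write \(\pi(\theta,e)\coloneqq\tilde\pi(\theta,e,e)\) for the profit under a correct perception.

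\begin{assumption}\label{as:reg}
The function \(\pi\) is continuous on \(\Theta\times E\). For every \(\theta\), it is strictly concave in \(e\) and satisfies \(\pi(\theta,0)<\pi(\theta,\bar e)\).\footnote{Li also assumes that profit is twice continuously differentiable, which I do not need.}
\end{assumption}

Each type thus has a unique ideal level \(\ehat(\theta)\), the maximizer of \(\pi(\theta,\cdot)\) on \(E\). The function \(\ehat\) is continuous by the maximum theorem. By strict concavity, the unique maximizer of \(\pi(\theta,\cdot)\) on \([0,t]\) is \(\min\{t,\ehat(\theta)\}\).

A regulator commits to a disclosure policy \(d\colon E\to E\), and the market observes \(d(e)\). Among levels that produce the same report, the firm prefers higher ones, and the market anticipates this. The policy therefore offers the firm the menu of belief-compatible levels
\[
\tilde E_d\coloneqq\{e\in E: e\ge e' \text{ whenever } d(e')=d(e)\},
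\]
which always contains \(\bar e\). Let \(\mathcal D\) be the set of policies that admit an equilibrium. Under \(d\in\mathcal D\), type \(\theta\) earns
\[
\pi_d(\theta)\coloneqq\max_{e\in\tilde E_d}\pi(\theta,e)
\]
and emits the lowest maximizer, denoted by \(\gamma_d(\theta)\). Expected profit and expected emission are
\[
\Pi(d)\coloneqq\int_\Theta\pi_d\,f\dd\theta
\qquad\text{and}\qquad
\Gamma(d)\coloneqq\int_\Theta\gamma_d\,f\dd\theta .
\]

\begin{definition}[Efficient Policy]
A policy \(d'\) \emph{dominates} \(d\) if \(\Pi(d')\ge\Pi(d)\) and \(\Gamma(d')\le\Gamma(d)\), not both with equality. A policy is \emph{efficient} if no policy in \(\mathcal D\) dominates it.
\end{definition}

\section{Efficient Disclosure Policies}

The theorem concerns profit functions that are linear in the type.

\begin{assumption}\label{as:lin}
There are a function \(\pi_0\) and constants \(a,b\in\mathbb R\) such that \(\pi(\theta,e)=\pi_0(e)-\theta(ae+b)\).
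\end{assumption}

\begin{definition}[Threshold Policy]
For \(t\in E\), the \emph{threshold policy} \(d_t\) reports \(e\) if \(e\le t\), and reports \(\bar e\) otherwise.
\end{definition}

The menu of \(d_t\) is the compact set \([0,t]\cup\{\bar e\}\). Hence \(d_t\in\mathcal D\), and
\begin{equation}\label{eq:threshold}
\pi_{d_t}(\theta)=\max\bigl\{\pi(\theta,\min\{t,\ehat(\theta)\}),\ \pi(\theta,\bar e)\bigr\}
\end{equation}
is continuous in \((t,\theta)\). The policy \(d_{\bar e}\) is full disclosure.

\begin{theorem}[Pareto Frontier Characterization]\label{thm:main}
Let Assumptions~\ref{as:reg} and~\ref{as:lin} hold, and let \(f\) be positive, continuously differentiable, and log-concave on \(\interior\Theta\). Let \(d\in\mathcal D\) be efficient.
\begin{enumerate}[label=(\roman*)]
\item There is a threshold \(t\) with \(\Gamma(d_t)=\Gamma(d)\) and \(\Pi(d_t)=\Pi(d)\).
\item Unless \(\ehat(\theta)=\bar e\) for every \(\theta\), exactly one such threshold lies in \([0,\max\ehat(\Theta)]\).
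\end{enumerate}
\end{theorem}

The complete proof is in the Appendices. Part~(i) is the existence claim in Theorem~1 of \citet{Li}. Part~(ii) is its uniqueness claim, without the hypothesis \((\ln f)''<0\) imposed there.

The exception in part~(ii) is implicit in Li's paper, which treats no disclosure as inefficient, and it cannot be removed. If every type's ideal level is \(\bar e\), then all policies have the same outcome, so the threshold is not unique for any density. This happens, for instance, when \(E=\Theta=[0,1]\) and \(\tilde\pi(\theta,e,\tilde e)=(3+\theta)e-\tilde e^2\).

\appendix
\appendixpage

\section{Optimality of Threshold Policies}

This section maintains the hypotheses of Theorem~\ref{thm:main} on \(\pi\) and \(f\), and assumes \(a\neq0\). Relabeling the type as \(-a\theta\) preserves those hypotheses. Dropping the term \(-b\theta\) changes no choice and shifts \(\Pi\) by the same constant for all policies. I may therefore take
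\[
\pi(\theta,e)=\pi_0(e)+\theta e .
\]

\begin{lemma}\label{lem:compare}
For every \(d\in\mathcal D\), there is a threshold \(t\) with \(\Pi(d_t)=\Pi(d)\) and \(\Gamma(d_t)\le\Gamma(d)\).
\end{lemma}

\begin{proof}
\textbf{Matching the profit.}
Every menu contains \(\bar e\), and every type prefers \(\bar e\) to \(0\). Hence \(\pi_{d_0}=\pi(\cdot,\bar e)\le\pi_d\le\pi_{d_{\bar e}}\). By~\eqref{eq:threshold}, \(\Pi(d_t)\) is continuous in \(t\), so it equals \(\Pi(d)\) for some \(t\). Fix this \(t\) and put \(\Delta\coloneqq\pi_d-\pi_{d_t}\). Then
\begin{equation}\label{eq:mean}
\int_\Theta\Delta f\dd\theta=0 .
\end{equation}

\medskip\noindent\textbf{Single crossing.}
I claim that
\begin{equation}\label{eq:cross}
\Delta(\theta)>0\ \text{ and }\ \theta'>\theta
\quad\Longrightarrow\quad \Delta(\theta')\ge0 .
\end{equation}
Let \(x\coloneqq\gamma_d(\theta)\). Since \(\Delta(\theta)>0\), type \(\theta\) strictly prefers \(x\) to every \(e\in[0,t]\). In particular \(x>t\), so for every such \(e\),
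\[
\pi(\theta',x)-\pi(\theta',e)=\pi(\theta,x)-\pi(\theta,e)+(\theta'-\theta)(x-e)>0 .
\]
As both \(x\) and \(\bar e\) are available under \(d\), it follows that
\[
\pi_{d_t}(\theta')\le\max\{\pi(\theta',x),\pi(\theta',\bar e)\}\le\pi_d(\theta').
\]

\medskip\noindent\textbf{Comparing emissions.}
Any two types \(\theta<\theta'\) can copy each other's choice, so
\[
\gamma_d(\theta)\le\frac{\pi_d(\theta')-\pi_d(\theta)}{\theta'-\theta}\le\gamma_d(\theta').
\]
Thus \(\gamma_d\) is nondecreasing, and \(\pi_d\) is Lipschitz with \(\pi_d'=\gamma_d\) almost everywhere. The same holds for \(d_t\), which gives \(\Gamma(d)-\Gamma(d_t)=\int_\Theta\Delta'f\dd\theta\). If \(\Delta\equiv0\), the proof is complete.

Otherwise, continuity and~\eqref{eq:mean} force \(\Delta\) to take both signs on \(\interior\Theta\). Let \(\theta_0\coloneqq\inf\{\theta:\Delta(\theta)>0\}\). Then \(\Delta\le0\) to the left of \(\theta_0\), and \(\Delta\ge0\) to its right by~\eqref{eq:cross}. Since both signs occur, \(\theta_0\) is interior.

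Put \(c\coloneqq f'(\theta_0)/f(\theta_0)\). By log-concavity \(f'/f\) is nonincreasing, so \(cf-f'\) is also nonpositive to the left of \(\theta_0\) and nonnegative to its right. Integrating by parts\footnote{This is valid even if \(f'\) is unbounded near an endpoint. Since \(f'\) changes sign at most once, \(\int_\Theta|f'|\dd\theta\le2\max f\), so \(f\) is absolutely continuous on \(\Theta\).} and adding \(c\) times~\eqref{eq:mean} yields
\[
\Gamma(d)-\Gamma(d_t)
=\underbrace{\Delta(\bar\theta)f(\bar\theta)}_{\ge0}
-\underbrace{\Delta(\underline\theta)f(\underline\theta)}_{\le0}
+\int_\Theta\underbrace{\Delta\cdot(cf-f')}_{\ge0}\dd\theta
\ \ge\ 0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Existence.}
If \(a\ne0\), take \(t\) from Lemma~\ref{lem:compare}. Since \(d\) is efficient, the inequality \(\Gamma(d_t)\le\Gamma(d)\) must be an equality.

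If \(a=0\), all types have the same ideal level \(\ehat\) and make the same choice \(x\) under \(d\). We have \(x\le\ehat\), or else full disclosure would dominate \(d\). So \(x\) is the unique best level in \([0,x]\). It is also at least as good as \(\bar e\), which was available under \(d\). Every type therefore chooses \(x\) under \(d_x\) as well.

\medskip\noindent\textbf{Uniqueness.}
All thresholds \(t\ge\max\ehat(\Theta)\) induce the emission scheme \(\ehat\), so the threshold in part~(i) can be taken in \([0,\max\ehat(\Theta)]\). Suppose that \(\ehat\not\equiv\bar e\), and that two thresholds \(s<t\) in this interval both satisfy part~(i). The continuous functions \(\pi_{d_s}\le\pi_{d_t}\) have the same expectation, so they coincide.

Full disclosure maximizes \(\Pi\) and has expected emission \(\int_\Theta\ehat f\dd\theta<\bar e\). It does not dominate \(d\), so \(\Gamma(d_s)=\Gamma(d)<\bar e\). Some type \(\theta\) therefore chooses a level \(x\le s\) under \(d_s\). Since \(\pi_{d_s}(\theta)=\pi_{d_t}(\theta)\), this level is also its best in \([0,t]\). Thus \(x=\min\{t,\ehat(\theta)\}\), which gives \(\ehat(\theta)\le s\).

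The continuous function \(\ehat\) also takes a value of at least \(t\), so some type has its ideal level in \((s,t)\). That level is available under \(d_t\) but not under \(d_s\). This type earns strictly more under \(d_t\), contradicting \(\pi_{d_s}=\pi_{d_t}\).
\end{proof}

\end{document}
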